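\documentclass{article}
\usepackage[parfill]{parskip}
\usepackage[margin=1.3in]{geometry}
\usepackage{times,amsmath,amssymb,amsthm,algorithm,algorithmic}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}

\title{Near-optimal algorithms for smooth and strongly convex\\ distributed optimization on every time-varying network}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study how fast $n$ machines can minimize a smooth and strongly convex average of functions on $\R^d$ when the network between them keeps changing. Links may be directed, and an adversary may choose the graphs, the delays, the losses and the speeds of the machines. Call an \emph{epoch} the time needed for every node to compute a gradient and influence all the others. On every schedule, and in high dimension, a precision $\eps$ costs any deterministic method $\Omega(\sqrt{\kappa_g}\ln(1/\eps))$ epochs, where $\kappa_g$ is the condition number of the average. Our main result is the \emph{modular accelerated gradient} (MAG) method, which needs $O(\sqrt{\kappa_g}\log n\,\ln(1/\eps))$ epochs on every schedule. It is deterministic, knows nothing about the schedule, and sends only $\widetilde O(d+n)$ bits per message. Hence, for $d\ge n$, changing networks allow the rate of a centralized method at nearly the bandwidth of gossip, and no eigengap enters this rate. The key tool is an exact summation protocol whose error contracts in the $2$-adic absolute value. We also show that the additive $n$ in the message size is necessary.
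\end{abstract}

\section{Introduction}

In distributed optimization, each of $n$ machines holds a function $f_i$, and together they minimize $\bar f=\frac1n\sum_i f_i$ by exchanging messages. For a fixed network of diameter $\Delta$, Scaman, Bach, Bubeck, Lee and Massouli\'e \cite{scaman} showed that the optimal number of communication rounds is of order $\Delta\sqrt{\kappa_g}\ln(1/\eps)$. This rate is attained by summing gradients along a spanning tree. They observed that such a tree is of no use once the network changes, and named time-varying networks, delays and uneven machine speeds as directions for further work.

Two approaches are available when the network changes. The first is (a) \emph{gossip}, which repeatedly averages over neighbors. Its messages are short, but its speed is set by a spectral parameter that can far exceed the time needed to cross the network. The second is (b) \emph{flooding}, which forwards every gradient to every node. It is as fast as the network allows, but a message then contains $nd$ numbers. We show that the speed of (b) and the message size of (a) can be had together, up to logarithmic factors, whenever $d\ge n$. The guarantee holds for each individual sequence of directed graphs, and Section~\ref{sec:lb} gives a lower bound for that same sequence.

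The obstacle is double counting. If nodes flood partial sums, a gradient arrives along many paths, with a multiplicity that cannot be predicted. One may report this multiplicity to the owner of the gradient and ask for a correction. However, the correction is multiplied by a new unpredictable factor, and over the reals the error can grow. In Section~\ref{sec:alg}, we run this scheme modulo a power of two. There, a correction can never increase the error, and it halves the error whenever the multiplicity is odd. Parity is easy to control locally, so the exact sum is obtained after $O(\log n)$ floods.

\textbf{Related work.}
For time-varying undirected graphs, the best gossip methods use $O(\chi\sqrt{\kappa_l}\ln(1/\eps))$ rounds \cite{kovalev,li}. Here $\kappa_l\ge\kappa_g$ is the local condition number, and $\chi$ bounds the inverse eigengaps of the gossip matrices. This rate is optimal over the worst sequence with a given $\chi$ \cite{kovalev}; see \cite{metelev,yarmoshik} for further lower bounds. For time-varying directed graphs, push-sum methods converge \cite{push,diging}, with worst-case constants that are exponential in $n$.

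Aggregation has also been studied in distributed computing \cite{klo}. Flooded sketches approximate a sum of nonnegative numbers to relative error $\eta$ with about $\eta^{-2}$ numbers \cite{mosk}. Exact sums can be computed in time polynomial in the flooding time and in $\log n$ if a connected subgraph persists for long enough \cite{jahja}. Without such stability, or without bidirectional links, polynomial lower bounds are known for a single sum \cite{kuhn,chen,zhao}. Closest to our protocol is network coding \cite{haeupler,hk}, from which we take linear combinations that carry their coefficients. It delivers all $n$ vectors to all nodes in $O(n)$ rounds on connected dynamic graphs, with $n$ vectors of memory. It does not give a time bound below $n$.

To our knowledge, the summation protocol and the resulting rate are new. The protocol is in the spirit of $p$-adic iterative refinement \cite{dixon}. Shrinking quantization grids appear in \cite{tl}, and modular reduction of real vectors in \cite{moniqua}. Our two lower bounds adapt known techniques, which are credited where they are used.

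\section{Distributed optimization setting}

\subsection{Optimization problem}

The nodes are numbered $1,\dots,n$, with $n\ge2$. Node $i$ can query the value and the gradient of a differentiable function $f_i:\R^d\to\R$. The goal is to solve
\begin{equation}
\min_{\theta\in\R^d}\ \bar f(\theta)=\frac1n\sum_{i=1}^n f_i(\theta).
\end{equation}
We assume that $\bar f$ is $\alpha_g$-strongly convex and $\beta_g$-smooth. We write $\kappa_g=\beta_g/\alpha_g$, and denote the minimizer by $\theta^*$. Each node knows its own number, as well as $n$, $\alpha_g$, $\beta_g$ and a bound $R\ge\|\theta^*\|$. Our algorithm needs no other assumption on the individual $f_i$. Throughout, $\ell=\lceil\log_2 n\rceil$, and $\widetilde O$ hides powers of $\log(nd\kappa_g)$.

\subsection{Time-varying communication}

Time is discrete. A \emph{schedule} specifies two things.
\begin{enumerate}
\item A message broadcast by node $i$ at time $t$ reaches node $j$ at time $a_{ij}(t)>t$. The value $a_{ij}(t)=\infty$ stands for an absent link or a lost message.
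\item A query started by node $i$ at time $t$ is answered at time $c_i(t)>t$, where $c_i$ is nondecreasing.
\end{enumerate}
A sequence of directed graphs is the case $a_{ij}(t)\in\{t+1,\infty\}$. Senders are not told who receives their messages.

Let $A_{ij}(t)$ be the earliest time at which information held by $i$ at time $t$ can reach $j$, by waiting at nodes and following messages. This function is nondecreasing, and $A_{ii}(t)=t$. We define the \emph{epochs} by
\begin{equation}\label{eq:epoch}
t_0=0,\qquad t_{k+1}=\max_{i,j}A_{ij}\big(c_i(t_k)\big),\qquad N(t)=\max\{k:\ t_k\le t\}.
\end{equation}
The count $N(t)$ is the only feature of the schedule that enters our rates.

We say that a schedule has \emph{flooding time} $D$ and \emph{computation time} $G$ if $A_{ij}(t)\le t+D$ and $c_i(t)\le t+G$ for all $i,j,t$. An epoch then lasts at most $G+D$. On a fixed graph with unit delays, $D$ is the diameter.

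\section{Optimal convergence rates}\label{sec:lb}

This section gives two lower bounds. The first limits the progress made per epoch, and the second limits how short messages can be.

\subsection{First-order procedures}

Our algorithm uses rounding and modular arithmetic, so it is not covered by the linear-span model of \cite{scaman}. We therefore consider a \emph{first-order procedure} to be any deterministic rule with the following steps at each node and each time.
\begin{enumerate}
\item \textbf{Reception:} the node stores the messages and oracle answers that are due.
\item \textbf{Local computation:} it may start one query, at a point that depends arbitrarily on its memory.
\item \textbf{Local communication:} it broadcasts a message that depends arbitrarily on its memory.
\item \textbf{Output value:} it declares an estimate $\theta_{i,t}\in\R^d$.
\end{enumerate}

\subsection{A lower bound for every schedule}

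In the next statement, messages are unbounded and the procedure may know the schedule in advance.

\begin{theorem}\label{th:lb}
Fix a schedule, a time $t$, constants $\beta_g>\alpha_g>0$ and a dimension $d\ge 8n(t+2)^2$. For every first-order procedure, there are convex quadratics $f_1,\dots,f_n$ such that $\bar f$ is $\alpha_g$-strongly convex and $\beta_g$-smooth, $\theta^*\neq0$, and every node $i$ satisfies
\begin{equation}
\bar f(\theta_{i,t})-\bar f(\theta^*)\ \ge\ \frac{\alpha_g}{4}\left(\frac{\sqrt{\kappa_g}-1}{\sqrt{\kappa_g}+1}\right)^{4N(t)+2}\|\theta^*\|^2 .
\end{equation}
\end{theorem}

The proof uses Nesterov's chain of quadratic terms \cite{nesterov}, as in \cite{scaman}, with an adaptively chosen basis \cite{ny}. For each epoch, we give two consecutive terms to the pair of nodes that is slowest during that epoch. All proofs are in Appendix~\ref{sec:proofs}.

\begin{corollary}\label{cor:lb}
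If $\kappa_g\ge4$, then on the instance of Theorem~\ref{th:lb}, a precision $\eps$ at time $t$ requires
\begin{equation}
N(t)\ \ge\ \frac{3}{32}\sqrt{\kappa_g}\,\ln\frac{\alpha_g\|\theta^*\|^2}{4\eps}-\frac12 .
\end{equation}
\end{corollary}

In particular, waiting for the slowest machine cannot be avoided in this class of problems, even if the slowest machine changes over time.

\subsection{A lower bound on message size}

When the schedule is unknown, the speed of flooding cannot be reached with messages much shorter than $n$ bits. This already holds for averaging scalars.

\begin{theorem}\label{th:bits}
Let $n\ge3$, $d=1$ and $f_i(\theta)=\frac12(\theta-\xi_i)^2$ with $\xi_i\in\{0,1\}$. Suppose that a first-order procedure with $B$-bit messages reaches a precision below $1/(8n^2)$ at time $T$, for all such inputs and all schedules with $D=2$ and $G=1$. Then
\begin{equation}
BT\ \ge\ 0.29\,(n-2)-\log_2 n .
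\end{equation}
\end{theorem}

The proof considers two nodes that hear overlapping sets of senders, as in \cite{kuhn}. It then applies Blokhuis's polynomial argument \cite{blokhuis} for the Sperner capacity of a triangle. Sperner capacity was used for a related summation problem in \cite{zhao}.

\section{Near-optimal algorithms}\label{sec:alg}

We first show how to add $n$ integer vectors exactly. We then use this protocol inside an accelerated gradient method. Node $1$ is called the \emph{root}; it needs no special position in the network.

\subsection{Modular summation}

Suppose that each node holds a vector in $\{0,\dots,2^b-1\}^d$, with $b\ge\ell$. Write each entry in base $2^\ell$, and let $v_i$ be the resulting vector of $d'=d\lceil b/\ell\rceil$ digits. Put $M=2^{2\ell}$. A sum of $n$ digits is less than $M$, so it suffices to compute $\sum_i v_i$ in $\Z_M^{d'}$.

The root stores an accumulator $S\in\Z_M^{d'}$ and \emph{residuals} $r\in\Z_M^n$ such that
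\begin{equation}\label{eq:inv}
S+\sum_{i=1}^n r_iv_i=\sum_{i=1}^n v_i .
\end{equation}
It proceeds in \emph{sweeps}, during each of which $r$ is fixed. A \emph{packet} is a pair
\[
(w,p)\in\Z_M^n\times\Z_M^{d'}\qquad\text{with}\qquad p=\sum_i w_ir_iv_i .
\]
Node $i$ can create the packet $(e_i,r_iv_i)$, where $e_i$ is the $i$-th basis vector, and a sum of packets is a packet. A list of packets \emph{covers} $i$ if $w_i$ is odd in at least one of them.

\begin{lemma}\label{lem:half}
Let a list of packets cover a set $U$, and let $\lambda_i\ge0$ for $i\in U$.
\begin{enumerate}
\item[(a)] One can find a sum $(w,p)$ of some of these packets with $\sum_{i\in U:\,w_i\ \mathrm{odd}}\lambda_i\ge\frac12\sum_{i\in U}\lambda_i$.
\item[(b)] One can find at most $\ell+1$ such sums that together cover $U$.
\end{enumerate}
\end{lemma}

Part (b) lets a node compress everything it has heard without losing coverage. Part (a) lets the root make progress. We measure this progress by the $2$-adic absolute value on $\Z_M$. It is defined by $|0|_2=0$ and $|r|_2=2^{-m}$, where $2^m$ is the largest power of two dividing $r\ne0$. The protocol is given in Algorithm~\ref{alg:sum}.

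\begin{algorithm}[t]
\caption{Modular summation}\label{alg:sum}
\begin{algorithmic}[1]
\STATE \textbf{At the root:} set $S=0$ and $r=(1,\dots,1)$.
\FOR{$8\ell$ sweeps}
\STATE Issue a new header, containing a sweep counter and $r$.
\STATE Wait until the packets stored under this header cover all nodes.
\STATE Apply Lemma~\ref{lem:half}(a) with $\lambda_i=|r_i|_2$ to obtain $(w,p)$.
\STATE Set $S\leftarrow S+p$, and $r_i\leftarrow(1-w_i)r_i$ for all $i$.
\ENDFOR
\STATE Return $S$.
\vspace{0.5em}
\STATE \textbf{At every node $i$, including the root, and at every time:}
\STATE Keep the newest header seen, and discard the packets of older headers.
\STATE Store the packets received under this header.
\STATE Once per header, as soon as $v_i$ is available, also store $(e_i,r_iv_i)$.
\STATE Compress the stored list to at most $\ell+1$ packets by Lemma~\ref{lem:half}(b).
\STATE Broadcast the header and the list.
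\end{algorithmic}
\end{algorithm}

\begin{theorem}\label{th:sum}
Suppose that the root starts Algorithm~\ref{alg:sum} by time $t_k$. Suppose also that each node obtains its vector from one query, started when it first receives a header. Then, on every schedule, the root knows the exact sum by time $t_{k+16\ell}$. With flooding time $D$ and computation time $G$, the protocol lasts at most $G+16\ell D$. Apart from the counter, each message and each node's memory have $O(\ell db+\ell^2n)$ bits.
\end{theorem}

The proof shows that each sweep lasts at most two epochs and multiplies $\sum_i|r_i|_2$ by at most $3/4$. The contraction factor does not depend on the network.

\subsection{Modular accelerated gradient method}

Algorithm~\ref{alg:mag} applies this protocol to rounded gradients. The local gradients need not be small near the optimum. Their sum is small, however, and so it is determined by its residue modulo $2^b$. As a result, $b$ depends neither on $\eps$ nor on how much the local functions differ.

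\begin{algorithm}[t]
\caption{Modular accelerated gradient (MAG) method}\label{alg:mag}
\begin{algorithmic}[1]
\REQUIRE $q=\kappa_g^{-1/2}$, \ $b=\lceil\log_2(8n\kappa_g\sqrt d)\rceil$, \ $\delta_k=\frac R2\sqrt{\alpha_g\beta_g/d}\,(1-q/4)^k$
\ENSURE at each node, the latest $x_k$ that it knows
\STATE Every node sets $x_0=z_0=0$.
\FOR{$k=0,1,2,\dots$}
\STATE Every node sets $y_k=(x_k+qz_k)/(1+q)$.
\STATE Node $i$ rounds each entry of $\nabla f_i(y_k)/\delta_k$ to a nearest integer and reduces it modulo $2^b$.
\STATE The root adds these vectors by Algorithm~\ref{alg:sum}.
\STATE It reduces the result modulo $2^b$ to a vector $s_k$ with entries in $(-2^{b-1},2^{b-1}]$.
\STATE It includes $s_k$ in all headers of iteration $k+1$.
\STATE On learning $s_k$, every node sets $g_k=\delta_ks_k/n$ and
\[
x_{k+1}=y_k-\frac{1}{\beta_g}g_k,\qquad z_{k+1}=(1-q)z_k+qy_k-\frac q{\alpha_g}g_k .
\]
\ENDFOR
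\end{algorithmic}
\end{algorithm}

\begin{theorem}\label{th:mag}
On every schedule, Algorithm~\ref{alg:mag} satisfies, for all $i$ and $t$,
\begin{equation}\label{eq:main}
\bar f(\theta_{i,t})-\bar f(\theta^*)\ \le\ 2\beta_gR^2\exp\left(-\frac{N(t)}{32\,\ell\,\sqrt{\kappa_g}}\right).
\end{equation}
With flooding time $D$ and computation time $G$, it reaches any precision $\eps\le\beta_gR^2/2$ in time
\begin{equation}\label{eq:time}
O\left(\sqrt{\kappa_g}\,\big(G+D\log n\big)\ln\frac{\beta_gR^2}{\eps}\right).
\end{equation}
Apart from the counter, each message has $O\big(d\log n\,\log(nd\kappa_g)+n\log^2n\big)$ bits.
\end{theorem}

The exponents in Theorems~\ref{th:lb} and~\ref{th:mag} thus agree up to a factor $O(\log n)$ on every schedule, for $\kappa_g\ge4$. Since the algorithm is deterministic, the guarantee also holds when an adversary builds the schedule while watching the execution.

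\subsection{Discussion and further developments}

\begin{enumerate}
\item \textbf{Comparison with spectral rates.} The analyses in \cite{kovalev} use gossip matrices $W_t$ with zero row and column sums such that $\|(I-W_t)x\|^2\le(1-1/\chi)\|x\|^2$ for zero-mean $x$. A product of $T$ matrices $I-W_t$ is then within $e^{-T/(2\chi)}$ of $\frac1n\mathbf 1\mathbf 1^\top$ in operator norm. All its entries are positive once $T>2\chi\ln n$, so $D\le2\chi\ln n+1$. The communication term in \eqref{eq:time} is therefore never worse than the gossip bound by more than $O(\log^2n)$.

It can be much better. Let the nodes fill a square grid, and let each move by at most one cell every second round. The radius of a fully informed ball of cells grows by at least one every two rounds, so $D=O(\sqrt n)$. The Laplacian of the grid has $\chi=\Theta(n)$.

\item \textbf{Directed graphs.} If each graph in the sequence is strongly connected, then $D\le n-1$. MAG then takes $O(n\log n\,\sqrt{\kappa_g}\ln(1/\eps))$ rounds, with no knowledge of out-degrees. When $D$ is of order $n$, network coding \cite{haeupler,hk} offers a comparable time, and our gain is in memory. When $D$ is much smaller than $n$, we also gain in time.

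\item \textbf{Small dimension.} One may split the nodes into groups of size $m$ and sum one group at a time, with all nodes acting as relays. This replaces $n$ by $m$ in the term $n\log^2n$ of the message size, and multiplies the number of epochs by $\lceil n/m\rceil$. For $C\log^2n\le B\le n$, with $C$ a large constant, the problem of Theorem~\ref{th:bits} is then solved in time $\widetilde O(n/B)$. That theorem is therefore tight up to logarithmic factors.

\item \textbf{Other problem classes.} Theorem~\ref{th:sum} does not involve convexity. Any master/slave method whose steps sum and broadcast fixed-point vectors can be run on any schedule, at a cost of $O(\log n)$ epochs per step.
\end{enumerate}

\section{Conclusion}

For smooth and strongly convex problems with $d\ge n$, we gave an algorithm with messages of $\widetilde O(d)$ bits whose rate is set by the number of epochs in the schedule. In high dimension, no deterministic method improves on this rate by more than a factor $O(\log n)$, on any schedule and with messages of any size.

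Several questions remain open. We do not know whether the factor $\log n$ is necessary. For $d\ll n$ and messages of $\widetilde O(d)$ bits, we have not determined the optimal joint dependence on $n$, $D$ and $\kappa_g$. Finally, MAG relies on node numbers and a root. It tolerates any temporary outage, but not a permanent crash.

\appendix
\section{Detailed proofs}\label{sec:proofs}

We write $\alpha,\beta,\kappa$ for $\alpha_g,\beta_g,\kappa_g$.

\subsection{Complexity lower bounds}

\begin{proof}[Proof of Theorem~\ref{th:lb}]
Let $N=N(t)$, $K'=2N+2$, $K=2K'$ and $\rho=\frac{\sqrt\kappa-1}{\sqrt\kappa+1}$.

\emph{The functions.} For orthonormal vectors $u_1,\dots,u_K$, to be chosen later, write $\theta^{(k)}=\langle u_k,\theta\rangle$. By convention, $\theta^{(0)}=1$. Define
\[
\phi_k(\theta)=\big(\theta^{(k)}-\theta^{(k-1)}\big)^2\quad(k<K),\qquad
\phi_K(\theta)=\big(\theta^{(K)}-\theta^{(K-1)}\big)^2+(1-\rho)\big(\theta^{(K)}\big)^2 .
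\]
For $j=1,\dots,N+1$, let $(\sigma(2j-1),\sigma(2j))$ be a pair of nodes attaining the maximum that defines $t_j$ in \eqref{eq:epoch}. Put $\sigma(k)=1$ for $k>K'$, and set
\[
f_i(\theta)=\frac\alpha2\|\theta\|^2+\frac{n(\beta-\alpha)}8\sum_{k:\,\sigma(k)=i}\phi_k(\theta).
\]
The Hessian of $\sum_k\phi_k$ lies between $0$ and $8I$, so $\bar f$ is $\alpha$-strongly convex and $\beta$-smooth. The identity $\alpha\rho=\frac{\beta-\alpha}4(1-\rho)^2$ shows that $\nabla\bar f$ vanishes at $\theta^*=\sum_{k=1}^K\rho^ku_k$. The norm of $\theta^*$ does not depend on the $u_k$, so the procedure may be given $R=\|\theta^*\|$.

\emph{The basis.} Let \emph{run $k$} be the execution up to time $t$ in which only the terms $\phi_1,\dots,\phi_k$ are present. It depends only on $u_1,\dots,u_k$. Choose $u_k$ orthogonal to $u_1,\dots,u_{k-1}$, and to all queries and all time-$t$ outputs of runs $0,\dots,k-1$. Each run contributes at most $n(t+2)$ vectors, and $K\le4(t+1)$. The assumption on $d$ therefore leaves room for this choice.

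\emph{Propagation.} Define $\tau_1=0$ and
\[
\tau_{k+1}=A_{\sigma(k)\sigma(k+1)}\big(c_{\sigma(k)}(\tau_k)\big),\qquad
\mathcal C_k=\big\{(j,t'):\ t'\ge A_{\sigma(k)j}\big(c_{\sigma(k)}(\tau_k)\big)\big\}.
\]
We claim that node $j$ has the same memory at time $t'\le t$ in runs $k-1$ and $k$ whenever $(j,t')\notin\mathcal C_k$. We argue by induction on $k$, and then on $t'$.

A pair outside $\mathcal C_k$ receives messages only from pairs outside $\mathcal C_k$. It therefore suffices to compare oracle answers, and these can differ only at node $\sigma(k)$. An answer received there before time $c_{\sigma(k)}(\tau_k)$ belongs to a query started at a time $t''<\tau_k$. If $k=1$, there is no such query. If $k\ge2$, then $(\sigma(k),t'')\notin\mathcal C_{k-1}$, so the query is the same in runs $k-1$ and $k-2$. It is thus orthogonal to both $u_{k-1}$ and $u_k$. Both $\phi_k$ and $\nabla\phi_k$ vanish at such a point, so the answer is unchanged. This proves the claim.

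\emph{Conclusion.} The sequence $\tau_k$ is nondecreasing. By monotonicity and the choice of $\sigma$, the inequality $\tau_{2j-1}\ge t_{j-1}$ implies $\tau_{2j}\ge t_j$. Hence $\tau_{K'}\ge t_{N+1}>t$, and no pair $(i,t)$ lies in $\mathcal C_k$ for $k\ge K'$. The outputs of run $K$ at time $t$ are then those of run $K'-1$, which are orthogonal to $u_{K'},\dots,u_K$. It follows that
\[
\|\theta_{i,t}-\theta^*\|^2\ \ge\ \sum_{k=K'}^{K}\rho^{2k}\ =\ \rho^{2K'-2}\sum_{k=1}^{K'+1}\rho^{2k}\ \ge\ \frac12\rho^{4N+2}\|\theta^*\|^2 .
\]
Strong convexity gives the theorem. Corollary~\ref{cor:lb} follows because $\ln(1/\rho)\le 8/(3\sqrt\kappa)$ for $\kappa\ge4$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:bits}]
We use fixed directed graphs with unit delays. Nodes $1$ and $2$ have input $0$ and are heard by everyone. Each of the other $m=n-2$ nodes, called \emph{leaves}, is heard by node $1$, by node $2$, or by both, and by no other node. All these graphs have flooding time $2$. Since $\theta^*=\frac1n\sum_i\xi_i$, an output of the stated precision determines $\sum_i\xi_i$.

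The \emph{view} of node $1$ or $2$ is the set of leaves that it hears, together with their inputs. The \emph{transcript} is the sequence of messages sent by nodes $1$ and $2$ before time $T$. It takes at most $2^{2BT}$ values.

The messages of a leaf depend only on its number, its input and the transcript so far. Induction on time therefore gives the following property. Suppose that two instances have the same transcript. Suppose that a third instance gives node $1$ its view from the first and node $2$ its view from the second. Then the third instance has this transcript too, and node $1$ gives the same output as in the first.

To each word $\omega\in\mathbb F_3^m$ we attach an instance, in which leaf $i$ is as follows:
\begin{center}
\begin{tabular}{c|c|c}
$\omega_i$ & input & heard by\\ \hline
$0$ & $0$ & node $1$\\
$1$ & $1$ & both\\
$2$ & $0$ & node $2$
\end{tabular}
\end{center}
Group the words by their transcript and by the number of occurrences of each letter. There are at most $2^{2BT}(m+1)^2$ groups.

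Suppose that distinct words $\omega,\omega'$ in one group satisfy $\omega'-\omega\in\{0,-1\}^m$. We build a third instance as above. Leaves with $\omega_i=\omega_i'$ are unchanged, and the others are as follows:
\begin{center}
\begin{tabular}{c|c|c}
$(\omega_i,\omega_i')$ & input & heard by\\ \hline
$(0,2)$ & $0$ & both\\
$(1,0)$ & $1$ & node $1$\\
$(2,1)$ & $1$ & node $2$
\end{tabular}
\end{center}
The two words have equal letter counts, so these three cases occur equally often. In particular, $(2,1)$ occurs. The third instance then has a larger sum of inputs than $\omega$, while node $1$ gives the same output. This is a contradiction.

Now let $P_\omega(y)=\prod_i(y_i-\omega_i-1)$, a multilinear polynomial over $\mathbb F_3$. We have $P_\omega(\omega')\ne0$ exactly when $\omega'-\omega\in\{0,-1\}^m$. Within a group, this happens exactly when $\omega'=\omega$. The polynomials of a group are thus linearly independent, and the group has at most $2^m$ words. Hence $3^m\le2^{2BT}(m+1)^2\,2^m$, and taking logarithms gives the result.
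\end{proof}

\subsection{Convergence rates of modular summation and MAG}

\begin{proof}[Proof of Lemma~\ref{lem:half}]
(a) Order the packets. Let $U_j$ be the set of $i\in U$ for which packet $j$ is the last one with an odd $i$-th coefficient. These sets partition $U$.

Go through the packets in order, keeping a running sum. Adding packet $j$ flips the parity of every coefficient in $U_j$. One of the two choices, adding it or not, therefore makes at least half of the $\lambda$-weight of $U_j$ odd. We make this choice. Later packets are even on $U_j$ and do not change these parities.

(b) Apply (a) repeatedly to the original list, with unit weights on the part of $U$ that the sums found so far do not cover. After $\ell+1$ steps, at most $n/2^{\ell+1}<1$ nodes remain uncovered.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:sum}]
\emph{Correctness.} Packets with different headers are never combined. The packet chosen by the root therefore satisfies $p=\sum_iw_ir_iv_i$ for the current $r$. The update adds $p$ to $S$ and subtracts $p$ from $\sum_ir_iv_i$, so \eqref{eq:inv} is preserved.

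Let $\Phi=\sum_i|r_i|_2$. We always have $|(1-w_i)r_i|_2\le|r_i|_2$. If $w_i$ is odd, then $1-w_i$ is even, and $|(1-w_i)r_i|_2\le\frac12|r_i|_2$. By Lemma~\ref{lem:half}(a), the new potential is at most
\[
\Phi-\frac12\sum_{i:\,w_i\ \mathrm{odd}}|r_i|_2\ \le\ \frac34\,\Phi .
\]
Initially $\Phi=n\le2^\ell$. Since $(3/4)^8<1/8$, we have $\Phi<2^{-2\ell}$ after $8\ell$ sweeps. Every nonzero element of $\Z_M$ has absolute value greater than $2^{-2\ell}$. Hence $r=0$, and $S=\sum_iv_i$ in $\Z_M^{d'}$. Each sum of digits is less than $M$, so the root recovers the integer sum exactly.

\emph{Time.} While a sweep is open, no newer header exists. Its header therefore travels along every chain of messages and waits that leaves the root after the sweep opens. Compression preserves coverage. Once node $i$ has stored its own packet, coverage of $i$ thus travels along every such chain that leaves $i$.

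Suppose that a sweep opens by time $t_j$. As long as it stays open, every node $i$ receives its header by time $A_{1i}(t_j)\le t_{j+1}$. This node has stored its packet by time $c_i(t_{j+1})$. The root then covers $i$ by time $A_{i1}(c_i(t_{j+1}))\le t_{j+2}$. Each sweep therefore closes within two epochs, which gives $16\ell$ epochs in total.

With bounds $D$ and $G$, the first sweep takes time at most $G+2D$. All vectors are available once it closes, so each later sweep takes time at most $2D$.

\emph{Size.} A packet has $2\ell(n+d')\le2\ell n+4db$ bits. A message consists of at most $\ell+1$ packets, the $2\ell n$ bits of $r$, and the counter. Incoming lists can be merged and compressed one at a time, so a node stores $O(\ell)$ packets.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:mag}]
The first sweep of each iteration must cover every node, so no node skips an iteration. Each node thus learns $s_0,s_1,\dots$ in order, and all nodes compute the same iterates. Define
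\[
V(x,z)=\bar f(x)-\bar f(\theta^*)+\frac\alpha2\|z-\theta^*\|^2,\qquad E_k=\sqrt\beta\,R\,(1-q/4)^k .
\]
Then $\delta_k=\sqrt\alpha\,E_k/(2\sqrt d)$. We prove by induction that $V(x_k,z_k)\le E_k^2$. For $k=0$, this holds because $V(0,0)\le\frac{\alpha+\beta}2R^2$. Assume that it holds for $k$, and write $x,y,z$ for $x_k,y_k,z_k$.

\emph{The reduction modulo $2^b$ loses nothing.} Both $x$ and $z$ lie within $\sqrt{2/\alpha}\,E_k$ of $\theta^*$, and hence so does $y$. The gradient $g=\nabla\bar f(y)$ then satisfies $\|g\|/\delta_k\le2\sqrt2\,\kappa\sqrt d$. Consider the sum of the rounded vectors before their reduction modulo $2^b$. Each of its entries has absolute value at most
\[
n\big(2\sqrt2\,\kappa\sqrt d+\tfrac12\big)<4n\kappa\sqrt d\le2^{b-1}.
\]
This sum is congruent to $s_k$ modulo $2^b$, so it equals $s_k$. The error $e=g_k-g$ is therefore due to rounding alone, and
\begin{equation}\label{eq:err}
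\|e\|\le\frac{\delta_k\sqrt d}2=\frac{\sqrt\alpha\,E_k}4 .
\end{equation}

\emph{An exact step contracts $V$.} This is the usual estimate for Nesterov's method, which we include for completeness. Let
\[
u=(1-q)z+qy,\qquad \hat x=y-\frac1\beta g,\qquad \hat z=u-\frac q\alpha g .
\]
Smoothness gives $\bar f(\hat x)\le\bar f(y)-\|g\|^2/(2\beta)$. Since $q^2/\alpha=1/\beta$, we also have
\[
\frac\alpha2\|\hat z-\theta^*\|^2=\frac\alpha2\|u-\theta^*\|^2-q\langle g,u-\theta^*\rangle+\frac{\|g\|^2}{2\beta}.
\]
The definition of $y$ gives $q(z-y)=y-x$, and hence $q(u-\theta^*)=q(y-\theta^*)+(1-q)(y-x)$. Using the convexity of the squared norm, we obtain
\begin{align*}
V(\hat x,\hat z)\ \le\ &\bar f(y)-\bar f(\theta^*)+(1-q)\Big[\frac\alpha2\|z-\theta^*\|^2+\langle g,x-y\rangle\Big]\\
&+q\Big[\frac\alpha2\|y-\theta^*\|^2+\langle g,\theta^*-y\rangle\Big].
\end{align*}
By convexity, $\langle g,x-y\rangle\le\bar f(x)-\bar f(y)$. By strong convexity, the last bracket is at most $\bar f(\theta^*)-\bar f(y)$. Thus $V(\hat x,\hat z)\le(1-q)V(x,z)$.

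\emph{The rounding error is absorbed.} Smoothness implies $\|\nabla\bar f\|^2\le2\beta(\bar f-\bar f(\theta^*))$, so the function $(\bar f-\bar f(\theta^*))^{1/2}$ is $\sqrt{\beta/2}$-Lipschitz. We have $x_{k+1}=\hat x-e/\beta$ and $z_{k+1}=\hat z-qe/\alpha$. The square root of each of the two terms of $V$ therefore changes by at most $\|e\|/\sqrt{2\beta}$. By the triangle inequality in $\R^2$ and \eqref{eq:err},
\[
\sqrt{V(x_{k+1},z_{k+1})}\ \le\ \sqrt{1-q}\,E_k+\frac{\|e\|}{\sqrt\beta}\ \le\ \Big(1-\frac q2+\frac q4\Big)E_k\ =\ E_{k+1}.
\]
This completes the induction, and shows that $\bar f(x_k)-\bar f(\theta^*)\le\beta R^2e^{-qk/2}$.

\emph{Time and size.} By Theorem~\ref{th:sum}, the root knows $x_k$ by time $t_{16\ell k}$. Every node knows $x_k$, or a later iterate, one epoch afterwards. The output of any node at time $t$ thus has index $k\ge N(t)/(16\ell)-1$. Since $e^{q/2}\le2$, this gives \eqref{eq:main}.

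With bounds $D$ and $G$, each iteration takes time at most $G+16\ell D$, and the final broadcast takes time at most $D$. This gives \eqref{eq:time}. Adding $s_k$ to the headers costs $db$ bits. The message size then follows from Theorem~\ref{th:sum} with $b=O(\log(nd\kappa))$.
\end{proof}

\end{document}
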